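\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{\sc Minimax limits of two-sample testing\\ in non-sparse high-dimensional linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Bradic showed that the equality of two dense regression vectors can be tested when $p\gg n$, provided that a matrix comparing the two design covariances has $s=o(\sqrt{n/\log^3p})$ nonzero entries per column. We determine how much of this assumption is needed. For Gaussian designs with $p\ge n^{1+\delta}$, we give a test of asymptotically exact size under $s=o(\sqrt{n/\log p})$. It detects differences of order $\sqrt{\log p/n}$ with no sparsity of the coefficients, and no test does so for $s$ of larger order. We then study the minimax separation rate for larger $s$, including the range $s>\sqrt p$ that existing lower bounds exclude. The familiar rate $s\log p/n$ is not optimal there. The optimal rate is $s/n$ for $p^{1/2+\delta}\le s\le n^{1-\delta}$, and it is constant once $s\gtrsim n/\log p$. Consequently, consistent testing is possible if and only if $\min\{s\log p/n,\ \log(1+p/n)/\log n\}\to0$. The upper bound uses a nonlinear bias correction. The lower bound hides a partial correlation behind a chain of sparse latent factors.
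\end{abstract}

\section{Introduction}

Two populations often have to be compared through regressions with many more features than observations. If the coefficients are dense, neither regression can be estimated, but their equality may still be testable. The obstacle is that the features may be distributed differently in the two populations. A difference in feature covariance can then imitate a difference in coefficients. This paper asks how complex the difference in covariance may be before testing breaks down.

\subsection{This paper}

We observe independent samples from the models
\begin{equation}\label{model}
y_A=x_A^\top\beta_A+u_A,\qquad y_B=x_B^\top\beta_B+u_B,
\end{equation}
where $x_A\sim\cN(0,\Sigma_A)$ and $x_B\sim\cN(0,\Sigma_B)$ lie in $\R^p$ and the errors are independent of the designs. All parameters are unknown, and we test $H_0:\beta_A=\beta_B$. Each sample has size $2n$, so that it splits into halves of size $n$. Put
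\[
\gamma=\frac{\beta_A-\beta_B}2,\qquad \Pi=(\Sigma_A+\Sigma_B)^{-1}(\Sigma_A-\Sigma_B),\qquad \Sigma_V=4(\Sigma_A^{-1}+\Sigma_B^{-1})^{-1},
\]
and let $s$ bound the number of nonzero entries in each column of $\Pi$.

The main theorem of Zhu and Bradic \cite[Theorem 5]{ZB} states that their test, TIERS, has asymptotic size $\alpha$ for arbitrary coefficients and errors if $s=o(\sqrt{n/\log^3p})$. Their power result \cite[Theorem 6]{ZB} detects $\|\Sigma_V\gamma\|_\infty\gtrsim\sqrt{\log p/n}$, but it requires $s\|\beta_A-\beta_B\|_0+\|\beta_A+\beta_B\|_0=o(\sqrt n/\log p)$. For $p\ge n^{1+\delta}$ we prove the following.
\begin{itemize}
\item[(a)] A modification of TIERS has asymptotic size $\alpha$ when $s=o(\sqrt{n/\log p})$. It has power at the same distance with no sparsity of the coefficients. This order of $s$ cannot be improved.
\item[(b)] The minimax separation rate is $s/n$ when $p^{1/2+\delta}\le s\le n^{1-\delta}$, and is of constant order when $s\gtrsim n/\log p$. For all $s\le n/\log p$ it lies between $\sqrt{\log p/n}+s/n$ and $\sqrt{\log p/n}+s\log p/n$.
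\end{itemize}
We also obtain a necessary and sufficient condition for consistent testing, with no restriction on the growth of $p$ or $s$.

\subsection{Previous work}

The closest work after \cite{ZB} is that of Bradic, Fan and Zhu \cite{BFZ}. They test one coefficient of a dense regression whose design has an $s$-sparse precision row, and obtain the rate $n^{-1/2}+s\log p/n$. Their lower bound assumes $s\le p^c$ with $c<1/2$. The same restriction appears in the theory for sparse coefficients of Cai and Guo \cite{CG}, and recently of Xie and Huang \cite{XH}. Our results apply to the problem of \cite{BFZ} and show that its rate changes beyond this restriction. For two samples, Gao and Wang \cite{GW} allow dense coefficients, with theory for a common design covariance and $p$ below the total sample size.

Without sparsity, Verzelen and Gassiat \cite{VG} proved that the explained variance cannot be estimated consistently if $p\ge n^{1+\delta}$ and the covariance is unknown. Their result concerns supports much larger than $n$, whereas our impossibility result starts at $n/\log p$. For $p$ proportional to $n$, polynomial approximation of the inverse covariance gives consistent estimators \cite{KV,CLM}, and Lu \cite{Lu} recently found the exact rate for a linear functional. The positive part of our Theorem~\ref{thm:iff} for $p\le n^{1+o(1)}$ is an application of this polynomial idea.

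We borrow several other tools. The convolution of the samples is from \cite{ZB}, the square-root Lasso from \cite{BCW,SZ}, and the use of an approximate inverse from \cite{JM}. Fourier estimators and moment matching are established methods for nonsmooth functionals \cite{JC,CL,CV}. Our correlation decay argument is in the spirit of \cite{HS}.

\subsection{Challenges beyond sparsity $\sqrt p$}

The usual lower bound plants one sparse direction in an identity covariance. It cannot exceed $\sqrt p/n$, because a quadratic statistic detects anything larger. We plant a chain of sparse factors instead. The chain changes a partial correlation by a constant, but each link weakens the visible dependence between its ends by a power of $n$.

The usual upper bound multiplies an $\ell_1$ estimation error by an $\ell_\infty$ bound on a score. When $s$ is well above $\sqrt p$, one can afford to estimate this bias coordinate by coordinate. A linear correction fails, because the unknown covariance spreads the error over all coordinates. We use a correction that vanishes to high order at the origin.

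\subsection{Notations and organization}

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_\op$ for the operator norm. A matrix $A$ has columns $A_j$ and submatrices $A_S$, $A_{S,S'}$. We fix $M>1$ and $\delta\in(0,1/6]$. Constants $c,C>0$, and those implied by $\asymp$ and $O(\cdot)$, depend only on $M$ and $\delta$. Limits are taken as $n\to\infty$ along arbitrary sequences of models, and ``w.h.p.'' means with probability tending to one. Section~\ref{sec:method} constructs the tests and Section~\ref{sec:theory} states the results. Proofs are in the appendix.

\section{Methodology}\label{sec:method}

\subsection{The convolved model}

As in \cite{ZB}, pair the observations and put $w=x_A+x_B$, $z=x_A-x_B$, $y=y_A+y_B$ and $u=u_A+u_B$. Then $v=z-\Pi^\top w\sim\cN(0,\Sigma_V)$ is independent of $w$. In matrix form, the second half of the data satisfies
\begin{equation}\label{conv}
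Z=W\Pi+V,\qquad Y=W\mu+V\gamma+U,\qquad \mu=(\beta_A+\beta_B)/2+\Pi\gamma,
\end{equation}
with $W,V,U$ independent. Write $\sigma_j^2=(\Sigma_V)_{jj}$.

\subsection{The test statistic}

Let $\lambda=\lambda_0\sqrt{\log p}$, where $\lambda_0$ is a sufficiently large constant depending on $M$. For $H\in\R^n$, consider the square-root Lasso and its dual,
\[
\hat b(H)\in\arg\min_b\{\|H-Wb\|+\lambda\|b\|_1\},\qquad
r(H)\in\arg\max\{r^\top H:\|r\|\le1,\ \|W^\top r\|_\infty\le\lambda\}.
\]
If the dual solution is not unique, take one of largest norm. With $\nu(H)=\|H-W\hat b(H)\|$, duality gives
\begin{equation}\label{kkt}
H=W\hat b+\nu r,\qquad r^\top W\hat b=\lambda\|\hat b\|_1,\qquad \nu(1-\|r\|)=0 .
\end{equation}
The test has three steps.
\begin{enumerate}
\item On the first half, regress each column of $Z$ on $W$ by the square-root Lasso. Let $\tilde\Pi_j$ be the coefficient vector and $\sqrt n\,\hat\sigma_j$ the norm of the residual.
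\item Let $\hat\Pi$ minimize $\max_j\|P_j-\tilde\Pi_j\|_1$ over matrices $P$ with $\|P\|_\op\le M$ and $\max_j\|P_j-\tilde\Pi_j\|\le(\log p/n)^{1/4}$. If this convex program is infeasible, put $\hat\Pi=\tilde\Pi$.
\item On the second half, compute $r=r(Y)$. Reject $H_0$ if
\[
T_n=\max_j\frac{|r^\top(Z_j-W\hat\Pi_j)|}{\hat\sigma_j}>t_\alpha,\qquad t_\alpha^2=2\log p-\log\log p-\log\pi-2\log\log\frac1{1-\alpha}.
\]
\end{enumerate}
The test does not use $s$. Step 2 ensures that only a few of the $p$ coordinates can carry an appreciable bias.

\subsection{A nonlinear bias correction}\label{sec:nonlin}

Suppose now that $p^{1/2+\delta}\le s\le n^{1-\delta}$, and put $a=s\log p/n$. Let $\bar\Pi_j$ keep the $s$ largest entries of $\tilde\Pi_j$ in absolute value, and let $R_j=Z_j-W\bar\Pi_j$. Choose $A\in\R^{n\times p}$, as a function of $W$ only, such that for all $|S|,|S'|\le4s$,
\begin{equation}\label{Acond}
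\|A_S\|_\op\le C,\qquad \|(A^\top W/\sqrt n-I)_{S,S'}\|_\op\le C\sqrt a,\qquad \max_l\sum_{l'}(A_l^\top A_{l'})^4\le C .
\end{equation}
We show below that such a matrix exists w.h.p. Let $L=\lceil6/\delta\rceil+1$, and let $c_1,\dots,c_L$ solve the Vandermonde system $\sum_kc_kk^{2i+1}=\mathbf 1\{i=0\}$, $0\le i<L$. Let $\omega^2=c\log p$ with $c$ small. Define
\begin{align*}
\phi_{jl}(x)&=x-\frac1\omega\sum_{k=1}^Lc_k\sin(k\omega x)\exp\big(k^2\omega^2\hat\sigma_j^2\|A_l\|^2/2\big),\\
T_j^+&=r^\top R_j-\frac1{\sqrt n}\sum_{l=1}^p(W_l^\top r)\,\phi_{jl}(A_l^\top R_j).
\end{align*}
After averaging over the noise, $\phi_{jl}$ is within $C/\omega$ of the identity everywhere and is negligible near the origin.

\section{Theoretical results}\label{sec:theory}

\begin{assumption}\label{as:1}
The eigenvalues of $\Sigma_A$ and $\Sigma_B$ lie in $[1/M,M]$, and $\max_j\|\Pi_j\|_0\le s$.
\end{assumption}

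\subsection{Size properties}

\begin{thm}\label{thm:size}
Let Assumption~\ref{as:1} hold, with $p\to\infty$ and $\log^3p=o(n)$. Suppose either that $p\ge n^{1+\delta}$ and $s=o(\sqrt{n/\log p})$, or that $s=o(\sqrt{n/\log^3p})$. Then under $H_0$, for arbitrary coefficients and error distributions,
\[
\PP(T_n>t_\alpha)\to\alpha\qquad\text{for every }\alpha\in(0,1).
\]
\end{thm}

The second alternative is the condition of \cite{ZB}, which itself implies $\log^3p=o(n)$ when $s\ge1$. The first allows $s$ to be larger by a factor $\log p$.

\subsection{Power properties}

Let $\sigma_u>0$ satisfy $\PP(\|U\|^2\le n\sigma_u^2)\to1$. Put $k_0=n/(4M\lambda^2)\asymp n/\log p$ and
\[
\sigma_*=\sigma_u+\|\gamma\|+\min_{\|b\|_0\le k_0}\|\mu-b\| .
\]

\begin{thm}\label{thm:power}
Let Assumption~\ref{as:1} hold, with $p\to\infty$, $\log p=o(n)$ and $s=o(\sqrt{n/\log p})$. There is a constant $C$ such that $\PP(T_n>t_\alpha)\to1$ whenever $\|\Sigma_V\gamma\|_\infty\ge C\sigma_*\sqrt{\log p/n}$.
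\end{thm}

Under the sparsity assumption of \cite[Theorem 6]{ZB}, the last term of $\sigma_*$ vanishes and we recover the detection bound given there. In general that term is at most $\|\mu\|$, so dense coefficients of bounded norm cost only a constant.

\subsection{Minimax optimality}

Let $\mathcal G(s)$ consist of the models that satisfy Assumption~\ref{as:1}, have $\|\beta_A\|,\|\beta_B\|\le M$, and have centered Gaussian errors with variances in $[1/M,M]$. Consider testing $\gamma=0$ against $\|\Sigma_V\gamma\|_\infty\ge\rho$ within $\mathcal G(s)$. Let $\rho^*$ be the infimum of those $\rho$ for which the two maximal error probabilities of some test sum to at most $1/2$. Always $\rho^*\le2M^2$, since the alternative is empty beyond this value.

\begin{thm}\label{thm:rate}
Let $n$ be sufficiently large, $p\ge n^{1+\delta}$ and $1\le s\le p$.
\begin{itemize}
\item[(a)] If $s\le p^{1/2-\delta}$, then $\rho^*\asymp\min\{1,\ \sqrt{\log p/n}+s\log p/n\}$.
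\item[(b)] If $p^{1/2+\delta}\le s\le n^{1-\delta}$, then $\rho^*\asymp s/n$.
\item[(c)] If $s\ge\delta n/\log p$, then $\rho^*\asymp1$.
\item[(d)] If $s\le n/\log p$, then $c\big(\sqrt{\log p/n}+s/n\big)\le\rho^*\le C\big(\sqrt{\log p/n}+s\log p/n\big)$.
\end{itemize}
\end{thm}

Part (a) is the two-sample analogue of \cite{BFZ}. The main new statements are (b), (c) and the lower bound in (d). The one-coefficient problem embeds in the two-sample problem, and we prove these statements' lower bounds inside it (Appendix~\ref{app:lower}). Hence (b) and (c) also give the rates for testing one coefficient when the corresponding precision row is $s$-sparse.

\begin{cor}
If $p\ge n^{1+\delta}$ and $\log p=o(n)$, then $\rho^*=O(\sqrt{\log p/n})$ if and only if $s=O(\sqrt{n/\log p})$.
\end{cor}

Sufficiency follows from (d). For necessity, apply (a) with $\delta/4$ in place of $\delta$ and $\min\{s,\sqrt n\}$ in place of $s$. Thus no test can keep both the level of Theorem~\ref{thm:size} and the power of Theorem~\ref{thm:power} for $s$ of larger order.

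\subsection{When consistent testing is possible}

\begin{thm}\label{thm:iff}
For arbitrary sequences $p\ge2$ and $1\le s\le p$,
\[
\rho^*\to0\qquad\text{if and only if}\qquad \min\Big\{\frac{s\log p}n,\ \frac{\log(1+p/n)}{\log n}\Big\}\to0 .
\]
\end{thm}

In particular, the sparsity assumption on $\Pi$ can be dropped altogether exactly when $p\le n^{1+o(1)}$.

\section*{Conclusions and discussions}

We have found the largest order of sparsity that permits testing at the rate $\sqrt{\log p/n}$, the exact condition for consistency, and the minimax rate on both sides of $\sqrt p$. The rate is not determined up to constants everywhere. In the two transition windows $s=p^{1/2+o(1)}$ and $n^{1-o(1)}\le s=o(n/\log p)$, our bounds differ by at most a factor $\log p$. For $p\le n^{1+o(1)}$ we prove consistency but no optimal rate. The test of Section~\ref{sec:nonlin} uses $s$, and we know no efficient way to find a matrix satisfying \eqref{Acond}. Finally, all results here assume Gaussian designs, whereas \cite{ZB} also treats some sub-Gaussian ones.

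\appendix

\section{Proof of Theorems~\ref{thm:size} and \ref{thm:power}}

The eigenvalues of $\Sigma_V$ and of $\Sigma_W=\Sigma_A+\Sigma_B$ lie in $[2/M,2M]$. Also $\|\Pi\|_\op\le M$, because $\Sigma_W^{1/2}\Pi\Sigma_W^{-1/2}$ is a contraction. The tools (T1)--(T5) are stated in Appendix~\ref{app:tools}.

\begin{lem}\label{lem:lasso}
Let $p\to\infty$ and $k_0\ge1$. Each of the following holds w.h.p.
\begin{itemize}
\item[(i)] For all $H$ and all $b$ with $\|b\|_0\le k_0$, we have $\|r(H)\|=1$ and $\nu(H)\le3\|H-Wb\|$.
\item[(ii)] If $G\sim\cN(0,\tau^2I_n)$, $\tau>0$, is independent of $(W,H^0)$, and $H=H^0+G$, then
\[
G^\top r(H)\ge G^\top r(H^0)+n\tau^2/(4\nu(H)).
\]
\item[(iii)] If $s\le k_0$ and $a=s\log p/n$, then for all $j$,
\[
\|\tilde\Pi_j-\Pi_j\|\le C\sqrt a,\qquad \|\tilde\Pi_j-\Pi_j\|_1\le C\sqrt{sa},\qquad |\hat\sigma_j^2-\sigma_j^2|\le C(\sqrt{\log p/n}+a).
\]
\end{itemize}
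\end{lem}

\begin{proof}
Let $k=\lfloor c_0n/\log p\rfloor$ with $c_0$ a small absolute constant. For large $\lambda_0$ we have $k_0\le k$ and $k\lambda^2>4Mn$. There are at most $e^{2c_0n}$ supports of size $2k$. By a union bound, with probability $1-e^{-cn}$,
\begin{equation}\label{rip}
\sqrt{n/M}\,\|b\|\le\|Wb\|\le2\sqrt{Mn}\,\|b\|\qquad\text{whenever }\|b\|_0\le2k .
\end{equation}
Likewise, if $G\sim\cN(0,\tau^2I_n)$ is independent of $W$ and of a vector $r^0$, then with probability $1-e^{-cn}$,
\begin{equation}\label{dist}
\operatorname{dist}^2\big(G,\operatorname{span}(W_S,r^0)\big)\ge n\tau^2/2\qquad\text{whenever }|S|\le2k .
\end{equation}

\step{Step 1: part (i).} The support of $\hat b$ lies in $S=\{l:|W_l^\top r|=\lambda\}$. If $S$ had $k$ elements or more, \eqref{rip} would give $k\lambda^2\le4Mn$. Hence $|S|<k$. If $\|r\|<1$, then $\nu=0$ and $H\in\operatorname{span}W_S$. Moving $r$ slightly in a direction orthogonal to $W_S$ then gives a longer dual solution, a contradiction. Next, \eqref{kkt} and \eqref{rip} give
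\[
\|H-Wb\|\ge r^\top(H-Wb)\ge\nu-\lambda\sqrt{k_0}\,\|\hat b-b\|\ge\nu-\tfrac12(\|H-Wb\|+\nu).
\]

\step{Step 2: part (ii).} Mark the quantities for $H^0$ by a superscript $0$. We have
\[
G=W(\hat b-\hat b^0)+\nu(r-r^0)+(\nu-\nu^0)r^0,
\]
so \eqref{dist} gives $\nu^2\|r-r^0\|^2\ge n\tau^2/2$. By \eqref{kkt}, $(\hat b-\hat b^0)^\top W^\top(r-r^0)\ge0$. Therefore
\[
G^\top(r-r^0)\ge(\nu r-\nu^0r^0)^\top(r-r^0)=\tfrac12(\nu+\nu^0)\|r-r^0\|^2\ge n\tau^2/(4\nu).
\]

\step{Step 3: part (iii).} Work on the first half. Put $d=\tilde\Pi_j-\Pi_j$ and $S=\operatorname{supp}\Pi_j$, so that $V_j=Wd+\nu r$. By \eqref{dist} and (i), $\nu\asymp\sqrt n$. For large $\lambda_0$, w.h.p.\ $\|W^\top V_j\|_\infty\le\nu\lambda/2$ for all $j$. Then \eqref{kkt} gives
\[
\|Wd\|^2=d^\top W^\top V_j-\nu d^\top W^\top r\le\tfrac12\nu\lambda\,(3\|d_S\|_1-\|d_{S^c}\|_1).
\]
With \eqref{rip}, this yields $\|d\|\le C\sqrt a$ and $\|d\|_1\le4\sqrt s\|d\|$. Finally, $|\nu^2-\|V_j\|^2|\le2\|W^\top V_j\|_\infty\|d\|_1+\|Wd\|^2\le Cna$, and $\|V_j\|^2/n=\sigma_j^2+O(\sqrt{\log p/n})$ uniformly in $j$.
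\end{proof}

If $s=o(\sqrt{n/\log p})$, the lemma shows that $\Pi$ is w.h.p.\ feasible in the program defining $\hat\Pi$. Then $D=\Pi-\hat\Pi$ satisfies
\begin{equation}\label{Dbound}
\|D\|_\op\le2M,\qquad \|D_j\|\le2(\log p/n)^{1/4},\qquad |D_j^\top W^\top r|\le\lambda\|D_j\|_1\le\frac{Cs\log p}{\sqrt n}=o(\sqrt{\log p}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
\step{Step 1: reduce to an average of biases.} Under $H_0$, the matrix $V$ is independent of $(W,Y)$ and of the first half. Condition on these. Since $\|r\|=1$,
\[
r^\top(Z_j-W\hat\Pi_j)=\sigma_j\zeta_j+D_j^\top W^\top r,
\]
where $\zeta$ is centered Gaussian with the correlation matrix of $\Sigma_V$ as its covariance. That matrix has eigenvalues in $[M^{-2},M^2]$, so (T1) gives $\PP(\|\zeta\|_\infty>t_\alpha)\to\alpha$.

Put $b_j=|D_j^\top W^\top r|/\sigma_j$. We have $\hat\sigma_j/\sigma_j=1+o(1/\log p)$. So the events $\{T_n>t_\alpha\}$ and $\{\|\zeta\|_\infty>t_\alpha\}$ can differ only if $\big||\zeta_j|-t_\alpha\big|\le b_j'$ for some $j$, where $b_j'=b_j+o(1/t_\alpha)$. The normal density at $t_\alpha$ is of order $t_\alpha/p$. Hence this has conditional probability at most
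\[
\frac Cp\sum_jt_\alpha b_j'e^{t_\alpha b_j'}\le\frac Cp\sum_j\big(e^{2t_\alpha b_j}-1\big)+o(1),
\]
where $C$ may depend on $\alpha$. If $s=o(\sqrt{n/\log^3p})$, this tends to zero by \eqref{Dbound}.

\step{Step 2: bound the average when $p\ge n^{1+\delta}$.} By \eqref{Dbound}, $b_j\le\bar b$ for a deterministic $\bar b=o(\sqrt{\log p})$. Condition only on the first half and set
\[
F(x)=\frac1p\sum_j\Big[\exp\big(2t_\alpha\min\{|D_j^\top x|/\sigma_j,\bar b\}\big)-1\Big].
\]
Since $\|D\|_\op\le2M$, the function $F$ is Lipschitz with constant $p^{-1/2+o(1)}$. For a fixed unit vector $h$ we have $W^\top h\sim\cN(0,\Sigma_W)$. Moreover $\|D_j\|^2=o(1/\log p)$, so $\E F(W^\top h)=o(1)$ uniformly in $h$. Apply (T2) on a $1/p$-net of the unit sphere with at most $(3p)^n$ points, and use $\|W\|_\op\le C\sqrt p$ between net points. This gives, w.h.p.,
\[
\sup_{\|h\|=1}F(W^\top h)\le o(1)+p^{-1/2+o(1)}\sqrt{n\log p}=o(1).
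\]
Taking $h=r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Choose $j$ maximizing $|\rho_j|$, where $\rho_j=(\Sigma_V\gamma)_j$. Put $G=V\gamma$ and $\tau^2=\gamma^\top\Sigma_V\gamma$. Then $V_j=\rho_j\tau^{-2}G+V_j^\perp$, with $V_j^\perp$ independent of $(W,U,G)$, so $r^\top V_j^\perp=O_P(1)$. Apply Lemma~\ref{lem:lasso}(ii) with $H^0=W\mu+U$. Here $G^\top r(H^0)=O_P(\tau)$ and $|\rho_j|\le\sigma_j\tau$. By Lemma~\ref{lem:lasso}(i), $\nu(Y)\le C\sqrt n\,\sigma_*$ w.h.p. Thus
\[
|r^\top V_j|\ge\frac{n|\rho_j|}{4\nu(Y)}-O_P(1)\ge\frac{c\sqrt n\,|\rho_j|}{\sigma_*}-O_P(1).
\]
The result follows from \eqref{Dbound}, $\hat\sigma_j\le C$ and $t_\alpha\le2\sqrt{\log p}$.
\end{proof}

\section{Proof of the upper bounds in Theorem~\ref{thm:rate}}

We may assume $s\le k_0$, since otherwise $\rho^*\le2M^2$ suffices. Put $\varepsilon=V\gamma+U$. Its entries have variance $\sigma_\varepsilon^2\asymp1$. For each $j$ write
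\[
V_j=\varrho_j\varepsilon+\sigma G,\qquad \varrho_j=(\Sigma_V\gamma)_j/\sigma_\varepsilon^2,\qquad \sigma^2=\sigma_j^2-\varrho_j^2\sigma_\varepsilon^2,
\]
where $G\sim\cN(0,I_n)$ is independent of $(W,\varepsilon)$. Lemma~\ref{lem:lasso}(ii) with $H^0=W\mu$, together with $\nu(Y)\le\|Y\|\le C\sqrt n$, gives $r^\top\varepsilon\ge c\sqrt n$ w.h.p. Also, w.h.p.\ and for all $j$,
\begin{equation}\label{linear}
r^\top(Z_j-W\tilde\Pi_j)=\varrho_jr^\top\varepsilon+O\big(\sqrt{\log p}+s\log p/\sqrt n\big).
\end{equation}
Thresholding these statistics proves the upper bounds in (a) and (d).

For (b), we show that w.h.p.
\begin{equation}\label{nonlinear}
T_j^+=\varrho_jr^\top\varepsilon+O(s/\sqrt n)\qquad\text{for all $j$ with }|\varrho_j|\le\sqrt a .
\end{equation}
This suffices. Reject if $\max_j|T_j^+|>Cs/\sqrt n$ or if the test based on \eqref{linear} rejects. The latter detects any $|\varrho_j|>\sqrt a$. Note that in (b) we have $s\ge\sqrt n$ and $p\le n^{2-2\delta}$.

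\step{Step 1: existence of $A$.} Take $A=W\Sigma_W^{-1}/\sqrt n$. The first two conditions in \eqref{Acond} hold w.h.p.\ by the Gaussian sample covariance bound and a union bound over supports. For the third, $A_l^\top A_{l'}=(\Sigma_W^{-1})_{ll'}+O(\sqrt{\log p/n})$ uniformly, and $p(\log p/n)^2\to0$. From now on $A$ is the matrix used by the test. It is independent of $\varepsilon$, so $\|A^\top\varepsilon\|_\infty\le C\sqrt{\log p}$ w.h.p.

\step{Step 2: the conditional mean.} Condition on the first half and on $(W,\varepsilon)$. Fix $j$ with $|\varrho_j|\le\sqrt a$. Put $g=W^\top r$ and $d=\Pi_j-\bar\Pi_j$. Then $\|g\|_\infty\le\lambda$, $\|d\|_0\le2s$ and $\|d\|\le2\|\tilde\Pi_j-\Pi_j\|\le C\sqrt a$. We have $A_l^\top R_j=x_l+\sigma A_l^\top G$, where
\[
x=\sqrt n\,d+e,\qquad e=(A^\top W-\sqrt nI)d+\varrho_jA^\top\varepsilon .
\]
By \eqref{Acond}, $\|e_S\|\le C\sqrt{sa\log p}$ whenever $|S|\le4s$. Let $E$ consist of the support of $d$ and the $2s$ largest coordinates of $|e|$. Then $|E|\le4s$ and
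\[
\sum_{l\in E}|e_l|\le Cs\sqrt{a\log p},\qquad |x_l|\le C\sqrt{a\log p}\quad(l\notin E).
\]

Put $\Delta_l=(\hat\sigma_j^2-\sigma^2)\|A_l\|^2=O(a)$. Averaging over $G$ gives
\[
\Phi_l(x):=\E\phi_{jl}(x+\sigma A_l^\top G)=\frac{F(\omega x,\omega^2\Delta_l)}\omega,\qquad F(u,v)=u-\sum_kc_k\sin(ku)e^{k^2v/2}.
\]
Hence $|\Phi_l(x)-x|\le C/\omega$, and $|\Phi_l^{(i)}|\le(C\omega)^i$ for $i\ge1$. By the choice of the $c_k$, the Taylor series of $F$ contains only monomials $u^iv^{i'}$ with $i+2i'\ge2L+1$. For $l\notin E$, both $\omega|x_l|$ and $\omega|\Delta_l|^{1/2}$ are at most $n^{-\delta/3}$. Since $(2L-2)\delta/3\ge4$,
\begin{equation}\label{flat}
|\Phi_l^{(i)}(x_l)|\le n^{-3}\qquad(l\notin E,\ 0\le i\le3).
\end{equation}
Therefore the conditional mean of $T_j^+-\varrho_jr^\top\varepsilon$ has absolute value
\[
\frac1{\sqrt n}\Big|\sum_lg_l\big(\sqrt n\,d_l-\Phi_l(x_l)\big)\Big|\le\frac\lambda{\sqrt n}\Big(\sum_{l\in E}|e_l|+\frac{Cs}\omega+\frac p{n^3}\Big)\le\frac{Cs}{\sqrt n}.
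\]

\step{Step 3: the fluctuation.} Let $\Xi=\sum_lg_l\phi_{jl}(A_l^\top R_j)$. Its component $\Xi_i$ in the $i$th Wiener chaos of $G$ satisfies
\[
\E\Xi_i^2=\frac{\sigma^{2i}}{i!}\sum_{l,l'}g_lg_{l'}\Phi_l^{(i)}(x_l)\Phi_{l'}^{(i)}(x_{l'})(A_l^\top A_{l'})^i\le\frac{(C\omega^2)^i}{i!}\,p\lambda^2\qquad(i\ge1).
\]
For $i\ge4$ the inequality holds because the matrix $((A_l^\top A_{l'})^i)$ has absolute row sums at most $C^i$. For $i\le3$, the coordinates outside $E$ are negligible by \eqref{flat}. On $E$, Schur's inequality bounds the norm of the same matrix by $\|A_E\|_\op^{2i}$.

Let $q=6/\delta$. By (T3),
\[
\|\Xi-\E\Xi\|_{L^q}\le\sum_{i\ge1}q^{i/2}\|\Xi_i\|_{L^2}\le C\lambda\sqrt p\,e^{Cq\omega^2}\le sp^{-\delta/2},
\]
if the constant in $\omega^2=c\log p$ is small. Markov's inequality gives $\PP(|\Xi-\E\Xi|>s)\le p^{-3}$. The remaining random term $\sigma r^\top G$ is $O(\sqrt{\log p})=o(s/\sqrt n)$ with probability $1-p^{-3}$. A union bound over $j$ proves \eqref{nonlinear}. \qed

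\section{Proof of the lower bounds in Theorem~\ref{thm:rate}}\label{app:lower}

\subsection{Reduction to one coefficient}

Put $N=4n$. Take $N$ independent copies of a centered Gaussian vector $(y,t,w)$ with scalar $y,t$ and $w\in\R^{p-1}$. Let $\pi$ be the regression vector of $t$ on $w$. Let $\beta$ be the coefficient of $t$ in the regression of $y$ on $(t,w)$. Use $x_A=(t,w)$ for half of the copies and $x_B=(-t,w)$ for the others.

Then $\gamma=\beta e_1$, so $\|\Sigma_V\gamma\|_\infty\ge2|\beta|/M$. The first column of $\Pi$ is $(0,\pi)$, and every other column has at most one nonzero entry. Call the law of $(y,t,w)$ \emph{regular} if its covariance is within $\kappa$ of the identity in operator norm, with $\kappa=\kappa(M)$ small. Regular laws with $\|\pi\|_0\le s$ give members of $\mathcal G(s)$. We may use fewer than $p-1$ coordinates in $w$ and pad with independent noise.

The next lemma is a version of the second-moment argument in \cite{CG,BFZ}.

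\begin{lem}\label{lem:extend}
Let $m\to\infty$ and $1\le\Delta\le m^{1/2-\delta/8}$. Suppose the covariance of $(y,t,w)$ is within $\kappa/2$ of the identity, and $|\beta|\le c\min\{1,\Delta\log m/N\}$ with $c$ small. There is a random regular extension $(y,t,w,w')$, with $w'\in\R^m$, in which $\beta=0$ and $\|\pi\|_0$ has grown by at most $\Delta$. The resulting mixture for $N$ observations is within $o(1)$, in total variation, of the law in which $w'$ is independent standard noise.
\end{lem}

\begin{proof}
Let $v_1,v_2$ be the standardized residuals of $t,y$ given $w$. Their correlation $\varrho$ satisfies $|\varrho|\le2|\beta|$. Put $\zeta=v_1+\operatorname{sign}(\varrho)v_2$, and let $w'$ be $x\zeta$ plus standard noise. Here $x$ has $\Delta$ equal nonzero entries in uniformly random positions, and $\|x\|^2=|\varrho|/(1-\varrho^2)$. Then
\[
\Cov(v_1,v_2\mid w')=\varrho-\operatorname{sign}(\varrho)\frac{\|x\|^2(1+|\varrho|)^2}{1+2\|x\|^2(1+|\varrho|)}=0 .
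\]
The new part of $\pi$ is a multiple of $x$. Condition on the $N$ values of $\zeta$, whose squares sum to at most $3N$ w.h.p. With $x'$ an independent copy of $x$, the $\chi^2$ divergence satisfies
\[
1+\chi^2\le\E e^{3Nx^\top x'}\le\exp\Big(\frac{\Delta^2}me^{3N\|x\|^2/\Delta}\Big)\le\exp(m^{-\delta/8}).
\]
The middle step bounds the hypergeometric moment generating function by the binomial one.
\end{proof}

Apply the lemma with $w$ empty, $m=p-1$ and $\Delta=s$. This gives $\rho^*\ge c\min\{1,s\log p/n\}$ for $s\le p^{1/2-\delta}$. Taking $\Delta=\min\{s,n\}$ proves (c) when $p>n^3$.

The bound $\rho^*\ge c\min\{1,\sqrt{\log p/n}\}$ is obtained as in \cite[Theorem 8]{ZB}. Take identity designs. Compare zero coefficients and unit error variance with $\beta_A=-\beta_B=he_j$ and error variance $1-h^2$, where $j$ is uniform. Then $\chi^2\le p^{-1}(1-h^2)^{-N}\to0$ for $h^2=c\min\{1,\log p/n\}$.

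This proves (a). It remains to prove (c) for $p\le n^3$, and $\rho^*\ge cs/n$ for $\sqrt n\le s\le n/\log p$. The latter gives the lower bounds in (b) and (d).

\subsection{A chain of sparse factors}

Let $\eta$ and $\tau$ be small positive constants, chosen in this order, and put
\[
K=\lceil8/\delta\rceil,\qquad m=\lfloor n^{1+\delta}/(K+2)\rfloor,\qquad B^2=\eta^3\log n,\qquad q=\frac{\tau N}{mB^2}\le Cn^{-\delta}.
\]
Split $Km$ coordinates into $K$ blocks of size $m$. The $i$th column of $\Lambda\in\R^{Km\times K}$ is supported on block $i$. Its entries there are independent, equal to $0$ with probability $1-q$ and to $\pm B/\sqrt N$ with probability $q/2$ each. Call a coordinate \emph{active} if its entry is nonzero. Note that $\Lambda^\top\Lambda=\tau I+O_P(\sqrt{\log n/n})$.

Let $t$ and the entries of $\xi=(\xi_0,\dots,\xi_{K-1})$ be independent standard normals. Define $J\in\R^{K\times K}$ by $(J\xi)_i=\xi_{i-1}+\xi_i$ for $i<K$ and $(J\xi)_K=\xi_{K-1}$. For a vector $g\in\R^{Km}$, set
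\begin{equation}\label{chain}
y=\xi_0,\qquad w=\Lambda J\xi+gt+\text{standard noise}.
\end{equation}
With $\Gamma=I+\Lambda JJ^\top\Lambda^\top$, the Sherman--Morrison formula gives
\begin{equation}\label{pibeta}
\pi=\frac{\Gamma^{-1}g}{1+g^\top\Gamma^{-1}g},\qquad \beta=-\Lambda_1^\top\Gamma^{-1}g .
\end{equation}

\begin{lem}\label{lem:chain}
Let $0<\epsilon\le1$, and let $Q_1,\dots,Q_K$ be laws on $[-2B,2B]$. For active $j$ in block $i$, draw $u_j\sim Q_i$ independently, and put $u_j=0$ otherwise. For $\varsigma=\pm1$, let $P_\varsigma$ be the marginal law of $N$ observations from \eqref{chain} with $g=\varsigma\epsilon\Lambda_K+u/\sqrt N$. Then the total variation distance between $P_+$ and $P_-$ tends to zero.
\end{lem}

\begin{proof}
In this proof $y,t,\xi_i\in\R^N$ collect all observations, and $W$ is the matrix with rows $w$. Put $\xi_K=\varsigma\epsilon t$ and $f_i=\xi_{i-1}+\xi_i$. We restrict to $\|t\|^2\le2N$, which holds w.h.p. Given $t$ and the $\xi_i$, the columns of $W$ are independent. Relative to $\cN(0,I_N)$, a column $x$ in block $i$ has density
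\[
1+q\big(\E e^{x^\top\mu-\|\mu\|^2/2}-1\big),\qquad \mu=(\pm Bf+ut)/\sqrt N,\quad f=f_i,
\]
where $\E$ averages over the sign and over $u\sim Q_i$.

\step{Step 1: truncation.} Fix a smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$, and define
\[
\psi_i(x,f)=q\,\chi\Big(\frac{\|f\|^2}{3N}\Big)\Big(\E\Big[\chi\Big(\frac{x^\top\mu}{\eta\log n}\Big)e^{x^\top\mu-\|\mu\|^2/2}\Big]-1\Big).
\]
This function is even in $f$ and does not depend on $\varsigma$. On its support $\|\mu\|\le6B$, and $|\psi_i|\le qn^{2\eta}$. Let $\partial_h$ differentiate in $f$ along a unit vector $h$. The chain rule gives
\begin{equation}\label{deriv}
|\partial_h^l\psi_i(x,f)|\le Cq\,n^{3\eta}N^{-l/2}(1+|x^\top h|)^l,\qquad 0\le l\le3 .
\end{equation}
For $x\sim\cN(0,I_N)$ we also have
\begin{equation}\label{mean}
\E\psi_i\le0,\qquad |\E\,\partial_h^l\psi_i|\le n^{-5}\quad(0\le l\le2).
\end{equation}
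Indeed, without the inner cutoff the mean is zero for every $f$. The part removed lies in $\{|x^\top\mu|\ge\eta\log n\}$. Under $\cN(\mu,I_N)$ this set has probability at most $2n^{-1/(288\eta)}$ when $\eta$ is small. Differentiation adds only polynomial factors, so Cauchy--Schwarz gives \eqref{mean}.

Let $\tilde P_\varsigma$ be the sub-probability measure obtained by using $1+\psi_i$ as the column density. W.h.p.\ all $\|f_i\|^2\le3N$. The new conditional density is then at most the old one, and loses mass at most $Kmn^{-5}$. Hence $\|P_\varsigma-\tilde P_\varsigma\|_{L^1}\to0$.

\step{Step 2: the links are uniformly weak.} Put
\[
U_i(f)=\sum_{j\in\text{block }i}\log\big(1+\psi_i(W_j,f)\big),\qquad \vartheta=n^{-\delta/4}.
\]
Let $\mathcal E$ be the event that $\|\nabla^2U_i(f)\|_\op\le\vartheta$ for all $i$ and $f$.

First fix $t$ and let $W$ be standard Gaussian. For fixed $(f,h)$, the $m$ summands of $\partial_h^2U_i(f)$ are independent. By \eqref{deriv} and \eqref{mean}, their sub-exponential norms are at most $Cn^{3\eta}/m$, and their means are $O(q^2n^{6\eta}/N+n^{-5})$. By Bernstein's inequality, for any fixed $C'$, with probability at least $1-e^{-C'n\log n}$,
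\[
|\partial_h^2U_i(f)|\le C\big(qn^{6\eta}+n^{3\eta}\sqrt{C'n\log n/m}\big)\le\vartheta/2,
\]
provided $\eta\le\delta/20$ and $n$ is large. The function $U_i$ vanishes for $\|f\|^2\ge6N$. Outside an event of probability $e^{-n^2/4}$, all $\|W_j\|\le n$, and then $\partial_h^2U_i(f)$ is $n^6$-Lipschitz in $(f,h)$ by \eqref{deriv}. A union bound over an $n^{-10}$-net, of size $e^{Cn\log n}$, shows that $\mathcal E^c$ has probability at most $e^{-3N}$.

Under $\tilde P_\varsigma$, given $t$ and the $\xi_i$, the density of $W$ relative to the standard Gaussian has second moment at most $(1+q^2n^{4\eta})^{Km}\le e^N$. Cauchy--Schwarz gives $\tilde P_\varsigma(\mathcal E^c)\le e^{-N}$.

\step{Step 3: the ends of the chain decouple.} Fix $(W,t)\in\mathcal E$. Let $\varphi$ be the standard Gaussian density on $\R^N$, and define
\[
H_1(a,b)=U_1(a+b),\qquad H_{i+1}(a,b)=\log\int e^{H_i(a,x)+U_{i+1}(x+b)}\varphi(x)\,dx .
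\]
Relative to the standard Gaussian law of $(y,t,W)$, the measure $\tilde P_\varsigma$ has density $\exp H_K(y,\varsigma\epsilon t)$. We claim that
\[
\|\nabla_b^2H_i\|_\op\le2\vartheta,\qquad \|\nabla_a\nabla_bH_i\|_\op\le(2\vartheta)^i .
\]
This is clear for $i=1$. If it holds for $i$, the normalized integrand above has negative log-Hessian at least $(1-3\vartheta)I\succeq I/2$ in $x$. Under this probability law,
\[
\nabla_b^2H_{i+1}=\E\nabla^2U_{i+1}+\Cov(\nabla U_{i+1}),\qquad \nabla_a\nabla_bH_{i+1}=\Cov(\nabla_aH_i,\nabla U_{i+1}).
\]
By (T4) and Cauchy--Schwarz, the norms are at most $\vartheta+2\vartheta^2$ and $2(2\vartheta)^i\vartheta$. The claim follows.

Since all $U_i$ are even, $H_K(0,b)=H_K(0,-b)$. Integrating the mixed derivative gives
\[
|H_K(y,\epsilon t)-H_K(y,-\epsilon t)|\le2(2\vartheta)^K\|y\|\|t\|\le C/n
\]
when $\|y\|^2\le2N$. So the ratio of the densities of $\tilde P_+$ and $\tilde P_-$ tends to one outside a set of vanishing mass.
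\end{proof}

The next lemma replaces a small shift on many coordinates by a larger shift on few.

\begin{lem}\label{lem:moments}
Let $\ell\ge2$ be an integer and $0\le h\le B/(2\ell)$. There are a symmetric law $Q$ on $[-2B,2B]$ and a law $Q'$ on $[-3B,3B]$ such that $Q'$ and $\delta_h*Q$ have the same first $\ell$ moments, and
\[
Q'(\{0\})\ge1-2h\ell/B,\qquad \int x^2\,dQ'\le ChB .
\]
Here $\delta_h$ is the point mass at $h$.
\end{lem}

\begin{proof}
Apply (T5) to $P(B\sin\theta)$, where $P$ is a polynomial of degree at most $\ell$. This gives a signed measure $\mathfrak m$ on $[-B,B]$ with $\int P\,d\mathfrak m=P'(0)$, total variation at most $\ell/B$, and $\int x^2\,d|\mathfrak m|\le2B$. Put $\mathfrak m_h=\int_0^h\delta_z*\mathfrak m\,dz$, so that $\int P\,d\mathfrak m_h=P(h)-P(0)$.

Let $\mathfrak n$ be the sum of $\delta_{-h}*|\mathfrak m_h|$ and its reflection about zero. Its mass $\bar q$ is at most $2h\ell/B\le1$. Take
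\[
Q=(1-\bar q)\delta_0+\mathfrak n,\qquad Q'=(1-\bar q)\delta_0+\big[(1-\bar q)\mathfrak m_h+\delta_h*\mathfrak n\big].
\]
The bracket is nonnegative because $\delta_h*\mathfrak n\ge|\mathfrak m_h|$. The moments agree by construction. Finally, $\int x^2\,dQ'=h^2+\int x^2\,d\mathfrak n\le ChB$.
\end{proof}

\subsection{Completion of the proof}

For $\varsigma=\pm1$, put
\[
\theta=\varsigma\epsilon(I+\tau JJ^\top)^{-1}e_K,\qquad \beta_*=\tau\epsilon\big[(I+\tau JJ^\top)^{-1}\big]_{1K}.
\]
Then $\|\theta\|\le\epsilon$. Since $JJ^\top$ is tridiagonal with unit off-diagonal entries, $|\beta_*|=\epsilon\tau^K/\det(I+\tau JJ^\top)\asymp\epsilon$. In each remaining case we construct two priors, indexed by $\varsigma$, whose mixtures are at distance at most $1/5+o(1)$, and under which
\begin{equation}\label{goal}
\|\pi\|_0\le s/2\ \text{ w.h.p.},\qquad \beta=-\varsigma\beta_*+O_P\big(\sqrt{\epsilon\log n/n}\big).
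\end{equation}

\step{Step 1: the case $s\ge\delta n/\log p$, $p\le n^3$.} Take $\epsilon=\tau$ and $g=\varsigma\epsilon\Lambda_K$. Lemma~\ref{lem:chain} applies with $u=0$. We have $\Gamma^{-1}\Lambda=\Lambda(I+JJ^\top\Lambda^\top\Lambda)^{-1}$. By \eqref{pibeta}, $\beta$ satisfies \eqref{goal} and $\pi$ is supported on the active coordinates. Their number is w.h.p.\ at most $2K\tau N/B^2$, which is below $s/2$ for small $\tau$.

\step{Step 2: the case $\sqrt n\le s\le n/\log p$.} Take $\epsilon=cs/n$ with $c$ small, and $\ell=\lceil\log n\rceil$. For block $i$, let $Q_i,Q_i'$ be given by Lemma~\ref{lem:moments} with $h=|\theta_i|B$. They do not depend on $\varsigma$. For active $j$ in block $i$, let $\sqrt Nb_j$ be an independent draw from $Q_i'$, multiplied by the sign of $\theta_i\Lambda_{ji}$. Put $b_j=0$ otherwise. Use the model \eqref{chain} with $g=\Gamma b$.

By \eqref{pibeta}, $\pi$ is a multiple of $b$ and $\beta=-\Lambda_1^\top b$. The binomial counts in $\|b\|_0$ have total mean at most $2Kmq\epsilon\ell\le C\epsilon n\le s/4$. The first two moments of $Q_i'$ give
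\begin{equation}\label{var}
\E\Lambda^\top b=\tau\theta,\qquad \E\|\Lambda^\top b-\tau\theta\|^2\le C\epsilon B^2/N,\qquad \E\|b\|^2\le C\epsilon .
\end{equation}
So \eqref{goal} holds. We compare the mixture with $P_\varsigma$ in two moves.

First replace $g$ by $g^\circ=b+\Lambda(\varsigma\epsilon e_K-\theta)$. Since $\varsigma\epsilon e_K-\theta=\tau JJ^\top\theta$,
\[
g-g^\circ=\Lambda JJ^\top(\Lambda^\top b-\tau\theta).
\]
Given the parameters, this changes the law by at most $\sqrt N\|g-g^\circ\|$ in total variation. By \eqref{var}, the mixture changes by at most $C\sqrt{\epsilon\log n}+o(1)\le1/10+o(1)$.

Next replace $b$ in $g^\circ$ by $\Lambda\theta+u/\sqrt N$, with $u$ as in Lemma~\ref{lem:chain}. This produces $P_\varsigma$. Condition on $\Lambda$ and on the samples of $\xi$ and $t$, with $\|t\|^2\le2N$. Each active column changes only along $t$. In that direction we compare two Gaussian location mixtures with means in $[-5B,5B]$ and $\ell$ equal moments. By the Hermite expansion, their distance is at most
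\[
\sum_{l>\ell}\frac{(5B)^l}{\sqrt{l!}}\le\sum_{l>\ell}(25e\eta^3)^{l/2}\le n^{-5}.
\]
The total change is $o(1)$. Lemma~\ref{lem:chain} now shows that the two mixtures are at distance at most $1/5+o(1)$.

\step{Step 3: an exact null.} In both cases, replace $y$ by $y+\beta_*t$. This leaves $\pi$ and the distance unchanged, and adds $\beta_*$ to $\beta$. For small $\tau$, the covariance is w.h.p.\ within $\kappa/2$ of the identity.

For $\varsigma=-1$ we now have $|\beta|\ge|\beta_*|\asymp\epsilon$ w.h.p., because $\epsilon\ge c/\sqrt n$. Append $m$ coordinates of independent noise. For $\varsigma=1$ we have $\beta=O_P(\sqrt{\epsilon\log n/n})$. Apply Lemma~\ref{lem:extend} with $\Delta=\lceil\sqrt{\epsilon n}\rceil=o(s)$, which is allowed since $\Delta\log m/N\ge c\sqrt{\epsilon/n}\,\log n$. This makes $\beta=0$.

We have obtained priors concentrated w.h.p.\ on the null and on the alternative at distance $c\epsilon$, both within $\mathcal G(s)$. Every test has total error at least $4/5-o(1)$ against them. Hence $\rho^*\ge c\epsilon$. \qed

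\section{Proof of Theorem~\ref{thm:iff}}

If the minimum stays above a positive constant along a subsequence, Theorem~\ref{thm:rate}(c) with a small $\delta$ shows that $\rho^*$ does not tend to zero. For the converse, pass to subsequences. If $p\ge n^{1+\delta}$ and $s\log p/n\to0$, apply Theorem~\ref{thm:rate}(d). It remains to treat the case $D:=1+p/n=n^{o(1)}$.

Fix $k$. Split one half of sample $A$ into $k$ batches $(X_i,Y_i)$ of size $n_k=\lfloor n/k\rfloor$. Starting from $b_0=0$, set
\[
b_i=b_{i-1}+X_i^\top(Y_i-X_ib_{i-1})/(Mn_k).
\]
The error $e_i=b_i-\beta_A$ equals $(I-\Sigma_A/M)e_{i-1}$ plus a martingale difference. The latter has conditional covariance at most $C_k(1+\|e_{i-1}\|^2)I/n$. Induction gives
\[
\|\E e_k\|\le\epsilon_k:=M(1-M^{-2})^k,\qquad \E\|e_i\|^2\le C_kD^i,\qquad \|\Cov(e_k)\|_\op\le C_kD^k/n .
\]
Do the same for sample $B$ and for the other halves. This gives independent, identically distributed estimates $\hat\gamma,\hat\gamma'$ of $\gamma$ with bias at most $\epsilon_k$. The product $\hat\gamma^\top\hat\gamma'$ has mean $\|\E\hat\gamma\|^2$ and variance at most $C_kD^{2k+1}/n\to0$. It therefore separates $\gamma=0$ from $\|\gamma\|\ge3\epsilon_k$. Since $\|\Sigma_V\gamma\|_\infty\le2M\|\gamma\|$, we get $\limsup\rho^*\le6M\epsilon_k$. Let $k\to\infty$. \qed

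\section{Technical tools}\label{app:tools}

Besides Bernstein's inequality and the standard bounds for Gaussian sample covariances \cite{V}, we use the following results.
\begin{itemize}
\item[(T1)] \cite[Lemma 6]{CLX} Let $\zeta\sim\cN(0,R)$ in $\R^p$, where $R$ is a correlation matrix with $\max_{i\ne j}|R_{ij}|\le1-c$ and $\max_j\sum_iR_{ij}^2\le C$. As $p\to\infty$,
\[
\PP(\|\zeta\|_\infty^2-2\log p+\log\log p\le x)\to\exp(-e^{-x/2}/\sqrt\pi).
\]
\item[(T2)] If $F$ is $1$-Lipschitz and $G$ is standard Gaussian, then $\PP(F(G)>\E F(G)+x)\le e^{-x^2/2}$ for $x\ge0$.
\item[(T3)] \cite[Chapter 5]{J} If $\Xi$ lies in the $i$th Wiener chaos and $q\ge2$, then $\|\Xi\|_{L^q}\le(q-1)^{i/2}\|\Xi\|_{L^2}$.
\item[(T4)] \cite{BL} Under a density $e^{-\Psi}$ with $\nabla^2\Psi\succeq I/2$, every smooth $F$ satisfies $\operatorname{Var}F\le2\,\E\|\nabla F\|^2$.
\item[(T5)] M.~Riesz's formula \cite[Chapter X]{Z}. For a trigonometric polynomial $T$ of degree at most $\ell$,
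\[
T'(0)=\sum_{i=1}^{2\ell}\frac{(-1)^{i+1}T(\theta_i)}{4\ell\sin^2(\theta_i/2)},\qquad \theta_i=\frac{(2i-1)\pi}{2\ell}.
\]
The absolute values of the weights sum to $\ell$.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{BCW} A. Belloni, V. Chernozhukov and L. Wang (2011). Square-root lasso: pivotal recovery of sparse signals via conic programming. \emph{Biometrika} 98.
\bibitem{BFZ} J. Bradic, J. Fan and Y. Zhu (2022). Testability of high-dimensional linear models with nonsparse structures. \emph{Ann. Statist.} 50.
\bibitem{BL} H. J. Brascamp and E. H. Lieb (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22.
\bibitem{CG} T. T. Cai and Z. Guo (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45.
\bibitem{CLX} T. T. Cai, W. Liu and Y. Xia (2014). Two-sample test of high dimensional means under dependence. \emph{J. R. Stat. Soc. B} 76, 349--372.
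\bibitem{CL} T. T. Cai and M. G. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39.
\bibitem{CV} A. Carpentier and N. Verzelen (2019). Optimal sparsity testing in linear regression model. arXiv:1901.08802.
\bibitem{CLM} X. Chen, L. Liu and R. Mukherjee (2024). Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics. arXiv:2408.06103.
\bibitem{GW} F. Gao and T. Wang (2022). Two-sample testing of high-dimensional linear regression coefficients via complementary sketching. \emph{Ann. Statist.} 50.
\bibitem{HS} B. Helffer and J. Sj\"ostrand (1994). On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74.
\bibitem{J} S. Janson (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\bibitem{JM} A. Javanmard and A. Montanari (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15.
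\bibitem{JC} J. Jin and T. T. Cai (2007). Estimating the null and the proportion of nonnull effects in large-scale multiple comparisons. \emph{J. Amer. Statist. Assoc.} 102.
\bibitem{KV} W. Kong and G. Valiant (2018). Estimating learnability in the sublinear data regime. \emph{Adv. Neural Inf. Process. Syst.} 31.
\bibitem{Lu} J. Lu (2026). Optimal linear functional estimation for proportionally high-dimensional linear models. arXiv:2610.06875.
\bibitem{SZ} T. Sun and C.-H. Zhang (2012). Scaled sparse linear regression. \emph{Biometrika} 99.
\bibitem{V} R. Vershynin (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\bibitem{VG} N. Verzelen and E. Gassiat (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. \emph{Bernoulli} 24.
\bibitem{XH} J. Xie and D. Huang (2026). Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360.
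\bibitem{ZB} Y. Zhu and J. Bradic (2016). Two-sample testing in non-sparse high-dimensional linear models. arXiv:1610.04580.
\bibitem{Z} A. Zygmund (1959). \emph{Trigonometric Series}, Vol. II. Cambridge University Press.
\end{thebibliography}

\end{document}
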